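\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{exs}{Examples}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\T{{\mathcal{T}}}
\newcommand{\up}[1]{{\uparrow}#1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\alp}{alph}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Faithful weak morphisms and the code problem for traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deciding whether a weak morphism from a one-state automaton to a stable and deterministic higher dimensional automaton keeps distinct executions distinct is the code problem for trace monoids. We determine exactly the chordal independence graphs for which this problem is decidable. For every graph that is not chordal, the problem is at least as hard as a reachability problem of Collatz type with one rational multiplier. For every graph without an induced wheel, it is decidable, undecidable or Turing equivalent to that problem, according to an explicit criterion.
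\end{abstract}

\maketitle

\section*{Introduction}

A higher dimensional automaton (HDA) is a transition system in which independent actions span cubes \cite{vanGlabbeek}. Two of its paths describe the same concurrent execution if they are dihomotopic, that is, if one can be pushed to the other across $2$-cubes. Kahl \cite{Kahl} compares HDAs at different levels of detail by means of weak morphisms, which may refine one action into a whole path. His trace equivalences are, roughly, the weak morphisms that are bijective on executions. One half of this requirement is faithfulness: distinct executions of the abstract system must remain distinct after refinement. Can faithfulness be checked by an algorithm?

The question is difficult even if the abstract system has one state and no concurrency and the concrete system is stable and deterministic. The concrete executions are then Mazurkiewicz traces over an independence graph $G$, and the question becomes the \emph{code problem} for $G$: given a finite set $X$ of traces, does every product of elements of $X$ have a unique factorisation over $X$? Chrobak and Rytter \cite{ChrobakRytter} showed in 1987 that this is undecidable if $G$ has an induced cycle of length $4$. By a theorem of Aalbersberg and Hoogeboom \cite{AalbersbergHoogeboom}, it is decidable if $G$ is a transitive forest. Hoogeboom and Muscholl \cite{HoogeboomMuscholl} and Matiyasevich \cite{Matiyasevich} showed that neither condition is sharp: the problem is decidable for forests, and it is undecidable for certain graphs without an induced $4$-cycle. To our knowledge, the position of the boundary has remained open since then.

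In this paper, we locate the boundary for chordal graphs and identify the obstacle for the others. The criterion concerns diamonds, i.e.\ induced subgraphs that consist of two triangles $abc$ and $abd$ with a common edge. We call $a$ exposed if it has a neighbour, other than $b$, that is not adjacent to $b$, and likewise with $a$ and $b$ exchanged. We call $c$ or $d$ exposed if it has a neighbour adjacent to neither $a$ nor $b$ (see figure \ref{diamonds}). We prove that \emph{the code problem for a chordal graph is decidable if and only if no diamond has two exposed vertices}.

\begin{figure}[t]
\begin{tikzpicture}[scale=0.8,every node/.style={circle,draw,fill=white,inner sep=1pt,minimum size=11pt,font=\scriptsize}]
\foreach \i/\x in {1/0,2/4.5,3/9}{
  \node (a\i) at (\x,0.6) {$a$};
  \node (b\i) at (\x,-0.6) {$b$};
  \node (c\i) at (\x-1,0) {$c$};
  \node (d\i) at (\x+1,0) {$d$};
  \draw (a\i)--(c\i)--(b\i)--(d\i)--(a\i)--(b\i);
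}
\node (p1) at (0,1.5) {};   \node (q1) at (0,-1.5) {};
\node (p2) at (4.5,1.5) {}; \node (q2) at (2.5,0) {};
\node (p3) at (7,0) {};     \node (q3) at (11,0) {};
\draw (a1)--(p1) (b1)--(q1) (a2)--(p2) (c2)--(q2) (c3)--(p3) (d3)--(q3);
\end{tikzpicture}
\caption{The simplest diamonds with two exposed vertices}\label{diamonds}
\end{figure}

Induced cycles of length at least $5$ lead into arithmetic. Consider a finite automaton with one integer register, which it may test, shift by constants, and multiply or divide by a single rational number. We call the reachability problem for these automata the \emph{one-multiplier problem}. It contains questions about the orbits of $r\mapsto\lceil 3r/2\rceil$ that go back to Mahler \cite{Mahler}. We prove that the code problem for the pentagon is Turing equivalent to the one-multiplier problem, and that an algorithm for any single non-chordal graph would solve the one-multiplier problem. We do not know whether that problem is decidable. Two suitably placed cycles in one component make the code problem undecidable, and this yields a trichotomy for all graphs without an induced wheel. The full statement is theorem \ref{main}.

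Both directions of the proof follow the difference between two factorisations of a trace. If $G$ has no induced $4$-cycle, this difference can be kept commutative, so that it is a vector of counters. A code has at most one element on each clique of $G$, and this element fixes the rate at which counters on the clique are converted into one another. Section \ref{graphs} contains the graph theory needed to exploit this. In section \ref{lower}, we simulate machines by finite sets of traces, and in section \ref{upper}, we go the other way. The restriction on elements supported by a clique and the use of one-counter automata come from \cite{HoogeboomMuscholl}, and our inductive use of Parikh's theorem is in the spirit of \cite{AalbersbergHoogeboom, LohreySteinberg}. The undecidability of doubly exposed diamonds builds on the examples of \cite{HoogeboomMuscholl, Matiyasevich}, and we do not claim that each individual obstruction is new. Our contributions are the decision procedure, which shows that there are no further chordal obstructions, and the results on cycles.

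\section{Traces, codes and machines}

This section fixes notation and presents the decision problems that are compared in the paper.

\subsection{Graphs}

Throughout, $G$ is a finite simple graph with vertex set $A$. The vertices are also called \emph{letters}. We write $a\sim b$ if $a$ and $b$ are adjacent, $N(a)$ for the set of neighbours of $a$, and $N[a]=N(a)\cup\{a\}$. A \emph{clique} is a set of pairwise adjacent vertices. A \emph{dependent pair} is a set of two distinct non-adjacent vertices. A \emph{hole} is an induced cycle of length at least $4$, and a \emph{square} is a hole of length $4$. A \emph{wheel} is a hole together with a vertex adjacent to all of its vertices. A graph without holes is \emph{chordal}.

We let $\N=\{0,1,\dots\}$ and denote the standard basis of $\Z^A$ by $(e_a)_{a\in A}$. For $D\subseteq A$, we regard $\Z^D$ as the group of vectors $\delta\in\Z^A$ with $\supp\delta\subseteq D$, and similarly for $\N^D$ and $\Q^D$. The positive and negative parts of $\delta$ are $\delta^+,\delta^-\in\N^A$, so that $\delta=\delta^+-\delta^-$.

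\subsection{Trace monoids}

The \emph{trace monoid} $M(G)$ is the quotient of the free monoid $A^*$ by the congruence $\equiv$ generated by $ab\equiv ba$ for $a\sim b$. Its elements are called \emph{traces}. For a word or trace $w$, we denote by $\alp(w)$ the set of its letters and by $[w]\in\N^A$ the vector that counts them.

The projection lemma (see \cite{DiekertMetivier}) states that $w\equiv w'$ if and only if $[w]=[w']$ and the projections of $w$ and $w'$ to $\pi^*$ are equal for every dependent pair $\pi$. In particular, $M(G)$ is cancellative. If $w\equiv w'$, we identify the $k$th occurrence of a letter in $w$ with its $k$th occurrence in $w'$. Two occurrences of equal or non-adjacent letters then come in the same order in both words.

\begin{lem}\label{signs}
Let $u$ and $u'$ be prefixes of equivalent words, and let $\delta=[u]-[u']$. If $\delta_a>0>\delta_b$, then $a\sim b$.
\end{lem}

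\begin{proof}
Otherwise the projections of $u$ and $u'$ to $\{a,b\}^*$ are prefixes of the same word. One of them is then a prefix of the other, and $\delta_a$ and $\delta_b$ cannot have opposite signs.
\end{proof}

\subsection{Offsets}

A vector in $\N^A$ whose support is a clique may be regarded as a trace. We say that a pair of words $(w,w')$ has \emph{offset} $\delta\in\Z^A$ if $\supp\delta$ is a clique and $w\delta^-=w'\delta^+$ in $M(G)$. Offset $0$ means that $w\equiv w'$.

\begin{lem}\label{offset}
Suppose that $(w,w')$ has offset $\delta$ and that $\supp\delta\cup\alp(yy')$ is a clique. Then $(wy,w'y')$ has offset $\gamma=\delta+[y]-[y']$.
\end{lem}

\begin{proof}
The traces $y,y',\delta^\pm,\gamma^\pm$ lie in the commutative submonoid generated by the clique, and $\delta^+y\gamma^-=y'\gamma^+\delta^-$. Hence
$$wy\gamma^-\delta^-=w\delta^-y\gamma^-=w'\delta^+y\gamma^-=w'y'\gamma^+\delta^-,$$
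and we may cancel $\delta^-$.
\end{proof}

\subsection{Codes}\label{codes}

A set $X\subseteq M(G)$ is a \emph{code} if the canonical morphism from the free monoid on $X$ to $M(G)$ is injective. If $1\notin X$, then, by cancellation, $X$ fails to be a code precisely if there is a relation
$$x_1\cdots x_m=x'_1\cdots x'_n\qquad(m,n\geq1,\ x_i,x'_j\in X,\ x_1\neq x'_1).$$
The \emph{code problem for $G$} asks whether a given finite set $X\subseteq M(G)$ is a code. If $H$ is an induced subgraph of $G$, then $M(H)$ is a submonoid of $M(G)$, and so the code problem for $H$ reduces to the one for $G$. We shall use the theorem of Chrobak and Rytter \cite{ChrobakRytter} that the code problem for the square is undecidable.

\subsection{Weak morphisms}

In this subsection only, we use the terminology of \cite{Kahl}, together with two facts proved there. A weak morphism of HDAs induces a map on paths that preserves labels, concatenation and dihomotopy, and hence a functor of fundamental categories. In a stable and deterministic HDA, paths with a common starting point are dihomotopic exactly if their labels are congruent modulo the independence relation of the HDA. We call a weak morphism \emph{faithful} if the induced functor is faithful.

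\begin{prop}\label{weak}
Let $\B$ be a stable and deterministic $A^*$-HDA whose edges are labelled by letters and whose independence relation is adjacency in $G$. Let $\A$ be a finite $A^*$-HDA with one vertex and no $2$-cubes. A weak morphism from $\A$ to $\B$ is faithful if and only if the labels of the edges of $\A$ represent pairwise distinct traces that form a code. Every finite subset of $M(G)\setminus\{1\}$ arises from such a weak morphism, with a finite HDA $\B$ that depends only on $G$.
\end{prop}

\begin{proof}
The fundamental category of $\A$ is the free monoid on its edges. By the facts just recalled, two paths have dihomotopic images if and only if their labels are equal in $M(G)$. This proves the first assertion.

For the second, order $A$ totally. Let the $n$-cubes of $\B$ be the cliques $a_1<\dots<a_n$, let both boundary operators $d^0_i$ and $d^1_i$ delete $a_i$, and label the edge $\{a\}$ by $a$. With its only vertex initial and final, $\B$ is stable and deterministic and has the required independence relation. Given $X$, let $\A$ have one loop for each $x\in X$, labelled by a word that represents $x$. Map this loop at constant speed along the path of $\B$ with the same label. This map sends every path to a reparametrised path with the same label. Since $\A$ has no higher cubes, it is a weak morphism.
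\end{proof}

\subsection{Register machines}

A \emph{register machine with multipliers} $\lambda_1,\dots,\lambda_k\in\Q_{>0}$ is a finite directed graph with an initial and a final state. Each edge carries one of the following instructions for a register $r\in\Z$:
\begin{itemize}
\item add a given integer to $r$;
\item test that $r\geq0$, that $r\leq0$, or that a given positive integer divides $r$;
\item multiply $r$ by $\lambda_i$ or by $\lambda_i^{-1}$, provided that the result is an integer.
\end{itemize}
An edge cannot be taken if its condition fails. The machine \emph{accepts} if it has a run from the initial state with $r=0$ to the final state with $r=0$. The instruction $r\mapsto -r$ can be simulated by recording a sign in the state, and we shall use it freely.

The next two lemmas are classical. A subset of $\Z^D$ is \emph{semilinear} if it is a finite union of sets $c+\N p_1+\dots+\N p_l$. Semilinear sets are effectively closed under intersections and under images and preimages by linear maps \cite{GinsburgSpanier}.

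\begin{lem}\label{parikh}
Let the edges of a register machine without multipliers be weighted by elements of $\Z^D$. Then the set of total weights of the accepting runs is effectively semilinear.
\end{lem}

\begin{proof}
A pushdown automaton can store $|r|$ on its stack, and the sign and the relevant residues of $r$ in its state. The edge sequences of the accepting runs therefore form a context-free language, and Parikh's theorem \cite{Parikh} applies.
\end{proof}

\begin{lem}\label{minsky}
Acceptance is undecidable for register machines with multipliers $2$ and $3$ and without tests.
\end{lem}

\begin{proof}
Following Minsky \cite{Minsky}, represent the counters $u,v$ of a two-counter machine by $r=2^u3^v$. Increments and decrements become multiplications and divisions. To check that $p\in\{2,3\}$ does not divide $r$, choose $j\in\{1,\dots,p-1\}$, subtract $j$, divide and multiply by $p$, and add $j$. Begin by adding $1$, and give the halting state a loop that subtracts $1$. The resulting machine accepts if and only if the two-counter machine halts from empty counters.
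\end{proof}

\begin{defin}
The \emph{one-multiplier problem} asks, given $\lambda\in\Q_{>0}$ and a register machine with the single multiplier $\lambda$, whether the machine accepts.
\end{defin}

\begin{ex}
Let $\lambda=p/q$ in lowest terms. A machine computes $r\mapsto\lceil\lambda r\rceil$ by choosing $j\in\{0,\dots,q-1\}$, subtracting $j$, multiplying by $\lambda$ and adding $\lceil\lambda j\rceil$. It is therefore an instance of the one-multiplier problem whether the orbit of a given integer under this map meets a given residue class. We know of no algorithm even for this special case (cp.\ \cite{DubickasMossinghoff}). Mahler \cite{Mahler} asked whether there is a real number $\xi>0$ such that all $\xi(3/2)^n$ have fractional part less than $\frac12$. For such a number, the orbit of $\lfloor\xi\rfloor$ under $r\mapsto\lceil3r/2\rceil$ would avoid the class $3$ modulo $4$.
\end{ex}

\section{Diamonds and thin subgraphs}\label{graphs}

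We define the two configurations that govern the code problem, and we describe the graphs in which the first of them does not occur.

\subsection{Exposed vertices}

A \emph{diamond} consists of four vertices $a,b,c,d$, any two of which are adjacent except $c$ and $d$. We call $\{a,b\}$ its \emph{spine} and $c$ and $d$ its \emph{tips}.

\begin{defin}
The vertex $a$ of this diamond is \emph{exposed} if $N[a]\not\subseteq N[b]$, and $b$ is exposed if $N[b]\not\subseteq N[a]$. A tip $t$ is exposed if $N[t]\not\subseteq N[a]\cup N[b]$. The diamond is \emph{doubly exposed} if at least two of its vertices are exposed. We call $G$ \emph{nested} if it has no square and no doubly exposed diamond.
\end{defin}

Each exposed vertex is witnessed by one further vertex. Hence $G$ is nested if and only if all of its induced subgraphs with at most six vertices are nested.

\begin{exs}
(i) Forests, and more generally graphs whose $2$-connected components are cliques, are chordal and nested because they contain no diamond.

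(ii) A transitive forest is a graph in which adjacent vertices $a,b$ always have comparable sets $N[a]$ and $N[b]$. Such a graph is chordal. It is nested because no tip and at most one spine vertex of a diamond is exposed.

(iii) Chordal nested graphs are closed under disjoint unions and under adding a vertex adjacent to all others.
\end{exs}

\subsection{The tree of a nested graph}

For a dependent pair $\pi=\{c,d\}$ we set
$$S_\pi=N(c)\cap N(d)=N[c]\cap N[d].$$
If $G$ has no square, then $S_\pi$ is a clique.

Preorder $A$ by setting $b\preceq a$ if $N[b]\subseteq N[a]$, and write $\up b=\{a:b\preceq a\}$. Every set $S_\pi$ is upward closed. The upward closure of a clique is a clique: if $c\in N[b]$, $b\preceq a$ and $c\preceq a'$, then $c\in N[a]$ and hence $a\in N[c]\subseteq N[a']$. In particular, maximal cliques are upward closed. We define
$$\T=\{\emptyset\}\cup\{\up b:\ b\in S_\pi\text{ for some dependent pair }\pi\}.$$

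\begin{lem}\label{tree}
Let $G$ be nested. Then every set $S_\pi$ is totally preordered and belongs to $\T$. Every upward closed subset of a member of $\T$ belongs to $\T$, and the members of $\T$ contained in a given member form a chain.
\end{lem}

\begin{proof}
Two incomparable elements of $S_\pi$ would be the two exposed spine vertices of a diamond with tips $\pi$. So $S_\pi$ is totally preordered. Its upward closed subsets therefore form a chain, and each non-empty one equals $\up b$ for any of its minimal elements $b$. Every non-empty member of $\T$ is such a subset of some $S_\pi$. The lemma follows.
\end{proof}

Thus $\T$, ordered by inclusion, is a tree with root $\emptyset$, and the intersection of two members is their last common ancestor. The parent of $\up b$ is the set of all $a$ with $N[b]\subsetneq N[a]$. We call two members of $\T$ \emph{linked} if neither contains the other and their union is a clique.

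\begin{lem}\label{linked}
Let $G$ be nested.
\begin{enumerate}[(i)]
\item Linked members of $\T$ have the same parent.
\item Let $D_0\in\T$ have at least two elements outside its parent. If $D_0$ is linked with $D_1$ and with $D_2$, then $D_0\cup D_1\cup D_2$ is a clique.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\up b$ and $\up c$ be linked. Then $b$ and $c$ are adjacent and incomparable. Choose $d\in N[b]\setminus N[c]$, and consider a vertex $a$ with $N[b]\subsetneq N[a]$. We have $a\neq c$ and $c,d\in N[a]$, so that there is a diamond with spine $\{a,b\}$ and tips $c,d$. As $a$ is exposed, $c$ is not, and hence $N[c]\subseteq N[a]\cup N[b]=N[a]$. The inclusion is strict because of $d$. So the parent of $\up b$ is contained in the parent of $\up c$, and the converse holds by symmetry.

(ii) Write $D_0=\up a=\up b$ with $a\neq b$, $D_1=\up c$ and $D_2=\up d$. Then $N[a]=N[b]$, and both $c$ and $d$ are adjacent to and incomparable with $a$ and $b$. If $\{c,d\}$ were a dependent pair, we would have a diamond with two exposed tips. Hence $\{a,c,d\}$ is a clique, and so is its upward closure.
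\end{proof}

\subsection{Thin subgraphs}

A subgraph $H$ of $G$, not necessarily induced, is \emph{thin} if no clique of $G$ contains two different edges of $H$. Holes are thin, and so are all subgraphs of a triangle-free graph.

\begin{lem}\label{thinforest}
A thin subgraph of a chordal graph is a forest.
\end{lem}

\begin{proof}
Every non-empty chordal graph has a vertex whose neighbours form a clique \cite{Dirac}. Applied to the subgraph induced by the vertices of a cycle, this gives two consecutive edges of the cycle in a common clique.
\end{proof}

\begin{lem}\label{thinpairs}
Let $G$ be nested, and let $H$ be a connected thin subgraph in which all degrees are at least $2$. For each vertex $a$ of $H$ there is a dependent pair $\pi_a$ such that $a$ is the only vertex of $H$ in $S_{\pi_a}$.
\end{lem}

\begin{proof}
Any two neighbours of $a$ in $H$ form a dependent pair, and we take one such pair as $\pi_a$. Then $a\in S_{\pi_a}$ and $\up a\in\T$. If $ab$ is an edge of $H$, then a second neighbour of $a$ in $H$ shows that $N[a]\not\subseteq N[b]$. By symmetry, $\up a$ and $\up b$ are linked. By \ref{linked}(i), the sets $\up a$, for $a$ in $H$, all have the same parent $D$. By \ref{linked}(ii), applied to the two elements of $\pi_a$, we have $\up a=D\cup\{a\}$.

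If a vertex $b$ of $H$ lies in $S_{\pi_a}$, then $\up a$ and $\up b$ are comparable by \ref{tree}. Having the same parent, they are equal, and so $b=a$.
\end{proof}

\section{From machines to codes}\label{lower}

In this section, $G$ has no square. We introduce programs that act on vectors in $\Z^A$ and show that they can be translated into finite sets of traces. All our lower bounds are obtained by writing suitable programs. The main difficulty of the translation is to exclude relations that do not come from runs.

\subsection{Programs}\label{programs}

Let $\Pi$ be a non-empty set of dependent pairs, and let $Z\subseteq\N^A$ be a finite set of vectors whose supports are cliques. We suppose that
\begin{enumerate}[(a)]
\item no clique contains the supports of two different elements of $Z$;
\item no set $S_\pi$ with $\pi\in\Pi$ contains the support of an element of $Z$.
\end{enumerate}
A \emph{program} over $(\Pi,Z)$ is a finite directed graph with an initial state $s$, a final state $t$ and a pair $\pi(\sigma)\in\Pi$ for each state $\sigma$. We abbreviate $S_{\pi(\sigma)}$ to $S_\sigma$. A \emph{configuration} is a pair $(\sigma,\delta)$ with $\delta\in\Z^{S_\sigma}$. Each edge $\sigma\to\tau$ is of one of two kinds.
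\begin{itemize}
\item An \emph{addition} carries a vector $v\in\Z^{S_\sigma}$ and is only permitted if $\pi(\sigma)=\pi(\tau)$. It leads from $(\sigma,\delta)$ to $(\tau,\delta+v)$.
\item A \emph{jump} carries a sign $\varepsilon=\pm1$ and is only permitted if at most one $z\in Z$ is supported in $S_\sigma\cup S_\tau$. If there is none, we put $z=0$. The jump leads from $(\sigma,\delta)$ to $(\tau,\delta+\varepsilon nz)$ for every $n\in\N$ such that $\delta+\varepsilon nz\in\Z^{S_\tau}$.
\end{itemize}
When we speak of a jump without naming a sign, we mean two parallel edges, one of each sign. A program is \emph{clean} if every run from $(s,0)$ to a configuration $(t,\delta)$ has $\delta=0$. A clean program \emph{accepts} if such a run exists.

\subsection{Blocks}

Fix an integer $L\geq1$. A \emph{block over} a dependent pair $\{c,d\}$ is a product of $2L$ factors, each equal to $cd$ or to $dc$. A word is \emph{even} if it is a product of words of the form $aa$ with $a\in A$.

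\begin{lem}\label{blocks}
Suppose that
$$u_0\beta_1u_1\cdots\beta_ku_k\equiv u'_0\beta'_1u'_1\cdots\beta'_lu'_l,$$
where the $\beta_i,\beta'_j$ are blocks and the $u_i,u'_j$ are even. Then $k=l$ and $\beta_i=\beta'_i$ for all $i$. Moreover, if $\beta_i$ is a block over $\pi$, then $[u_0\cdots u_{i-1}]-[u'_0\cdots u'_{i-1}]\in\Z^{S_\pi}$.
\end{lem}

\begin{proof}
Project both words to $\pi^*$, where $\pi=\{c,d\}$ is a dependent pair. Even words become products of $cc$ and $dd$. So do blocks over other pairs, because such a block contains at most one of $c$ and $d$, and contains it $2L$ times. The words $cc$, $dd$ and the blocks over $\pi$ form a prefix code. The two projections, being equal, thus have the same factorisation over this code. Letting $\pi$ vary, we obtain a bijection between the blocks on the two sides under which corresponding blocks are equal as words and consist of the same occurrences of letters.

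Since $G$ has no square, any two blocks contain letters, one from each, that are equal or non-adjacent. These occurrences come in the same order on both sides. Hence the bijection preserves the order of the blocks, which proves the first assertion.

Let $\beta_i$ be a block over $\pi$, and let $a\notin S_\pi$. Then $a$ is equal or non-adjacent to a letter of $\beta_i$. An occurrence of this letter in $\beta_i$ is preceded by equally many occurrences of $a$ on both sides. The blocks contribute equally to this number, and therefore so do the even words.
\end{proof}

\subsection{The set of traces of a program}

As is usual in reductions to unique decipherability, a run will be encoded by two factorisations whose factors overlap like bricks in a wall.

\begin{prop}\label{simulation}
From a clean program one can compute a finite set $X\subseteq M(G)$ that is a code if and only if the program does not accept.
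\end{prop}

\begin{proof}
We first normalise the program. By adding new initial and final states, joined to the old ones by additions of $0$, we arrange that $s\neq t$, that no edge enters $s$ and that no edge leaves $t$. We give all existing states the sign $+1$ and subdivide each edge $\sigma\to\tau$ by a new state $\mu$ of sign $-1$. The new graph has no parallel edges. Each of its edges $\rho\to\rho'$ receives a vector $v\in\N^{S_\rho}$ and leads from the configuration $(\rho,\delta)$ to the configuration $(\rho',\delta')$ if
\begin{equation}\label{step}
\delta'=\delta+\sgn(\rho)(v-nz)\quad\text{for some }n\in\N.
\end{equation}
Here $z$ is the element of $Z$ supported in $S_\rho\cup S_{\rho'}$, or $0$ if there is none. If $\sigma\to\tau$ is the addition of $v$, we put $\pi(\mu)=\pi(\sigma)$ and give the two new edges the vectors $v^+$ and $v^-$. If it is a jump, both vectors are $0$, and we put $\pi(\mu)=\pi(\tau)$ for $\varepsilon=-1$ and $\pi(\mu)=\pi(\sigma)$ for $\varepsilon=1$. By (b), we have $z=0$ whenever $\pi(\rho)=\pi(\rho')$. So the two new edges together have the effect of the old one.

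Choose $L$ large enough and pairwise distinct blocks $\beta_\rho$ over $\pi(\rho)$, one for each state $\rho$. For $v\in\N^A$, let $\hat v$ be an even word with $[\hat v]=2v$. Let $X$ consist of the traces of the following words:
$$\beta_s,\qquad\beta_t,\qquad\hat z\quad(z\in Z),\qquad x_{\rho\rho'}=\beta_\rho\,\hat v\,\beta_{\rho'}\quad(\rho\to\rho'\text{ an edge with vector }v).$$
By \ref{blocks}, these traces are pairwise distinct.

Suppose that there is a run $(s,0)=(\sigma_1,\delta_1),\dots,(\sigma_k,\delta_k)=(t,0)$. Then $k$ is odd. Let $v_i,n_i,z_i$ be the data in \eqref{step} for the $i$th step, and consider the words
\begin{align*}
w&=x_{\sigma_1\sigma_2}\,\hat z_2^{\,n_2}\,x_{\sigma_3\sigma_4}\cdots x_{\sigma_{k-2}\sigma_{k-1}}\,\hat z_{k-1}^{\,n_{k-1}}\,\beta_t,\\
w'&=\beta_s\,\hat z_1^{\,n_1}\,x_{\sigma_2\sigma_3}\cdots\hat z_{k-2}^{\,n_{k-2}}\,x_{\sigma_{k-1}\sigma_k}.
\end{align*}
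Both contain the blocks $\beta_{\sigma_1},\dots,\beta_{\sigma_k}$ in this order. We claim that their prefixes before the $i$th block have offset $2\delta_i$. This is clear for $i=1$. If it holds for $i$, then, by \ref{offset}, the offset is unchanged when we append $\beta_{\sigma_i}$ letter by letter on both sides. For $i<k$, appending $\hat v_i$ on the appropriate side gives the offset $2\gamma$, where $\gamma=\delta_i+\sgn(\sigma_i)v_i\in\Z^{S_{\sigma_i}}$. A letter of $\supp\gamma\setminus\supp z_i$ lies in $S_{\sigma_i}\cap S_{\sigma_{i+1}}$, and is thus adjacent to every letter of $\supp z_i\subseteq S_{\sigma_i}\cup S_{\sigma_{i+1}}$. Hence $\supp\gamma\cup\supp z_i$ is a clique, and appending $\hat z_i^{\,n_i}$ on the other side gives the offset $2\delta_{i+1}$. This proves the claim. As $\delta_k=0$, we have $w\equiv w'$, and $X$ is not a code.

Suppose conversely that $x_1\cdots x_m=x'_1\cdots x'_n$ is a relation over $X$ with $x_1\neq x'_1$. Substituting the defining words, we obtain an equivalence as in \ref{blocks}, whose notation we use. If $x_1=\hat z$ and $x'_1=\hat z'$ with $z,z'\in Z$, then (a) gives a dependent pair $\{a,a'\}$ with $a\in\supp z$ and $a'\in\supp z'$. The projections of the two sides to this pair begin with $a$ and $a'$ respectively, which is impossible. If $x_1=\hat z$ and $x'_1$ begins with a block over $\pi$, then $u'_0$ is empty and \ref{blocks} gives $\supp z\subseteq S_\pi$, contrary to (b). By symmetry, both $x_1$ and $x'_1$ begin with a block.

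Let $\beta_{\sigma_1},\beta_{\sigma_2},\dots$ be the common sequence of blocks. Each of the two factorisations divides the sequence $\sigma_1,\sigma_2,\dots$ into \emph{parts}, a part being either an edge or one of the single states $s$ and $t$. The two first parts differ because $x_1\neq x'_1$. So one of them is an edge and the other a single state, which is $s$ because no edge leaves $t$. We may suppose that $x_1=x_{\sigma_1\sigma_2}$ and $x'_1=\beta_s$.

Assume that the edge $\sigma_{i-1}\to\sigma_i$ is a part on one side and that a part begins at $\sigma_i$ on the other side, as is the case for $i=2$. We have $\sigma_i\neq s$ because no edge enters $s$. If $\sigma_i\neq t$, the part that begins at $\sigma_i$ must be an edge $\sigma_i\to\sigma_{i+1}$, and our assumption holds for $i+1$ with the sides exchanged. The sequence being finite, we obtain a path $s=\sigma_1\to\dots\to\sigma_j=t$. Its edges are parts on the left-hand side for odd $i$ and on the right-hand side for even $i$.

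By \ref{blocks}, $\delta_i=\frac12([u_0\cdots u_{i-1}]-[u'_0\cdots u'_{i-1}])$ lies in $\Z^{S_{\sigma_i}}$, and $\delta_1=0$. For $i<j$, one of $u_i$ and $u'_i$ is the word $\hat v$ of the edge $\sigma_i\to\sigma_{i+1}$, and the other is a product of words $\hat z$. Hence
$$\delta_{i+1}=\delta_i+\sgn(\sigma_i)\Bigl(v-\sum_{z\in Z}n_zz\Bigr)\qquad(n_z\in\N).$$
The sum is supported in $S_{\sigma_i}\cup S_{\sigma_{i+1}}$. As its terms are non-negative, so is every $z$ with $n_z>0$, and there is at most one such $z$. Thus \eqref{step} holds, and we have found a run from $(s,0)$ to $(t,\delta_j)$. Since the program is clean, it accepts.
\end{proof}

\subsection{Doubly exposed diamonds}

The spine of a diamond holds two counters, and each exposed vertex provides a zero test.

\begin{prop}\label{diamondhard}
If $G$ has a doubly exposed diamond, then the code problem for $G$ is undecidable.
\end{prop}

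\begin{proof}
Choose a doubly exposed diamond with spine $\{a,b\}$ and tips $c,d$, if possible one in which both spine vertices are exposed. Let $\pi_0=\{c,d\}$, so that $a,b\in S_{\pi_0}$. We describe two \emph{excursions}. Each starts at $\pi_0$ with a vector $\delta\in\Z^{\{a,b\}}$, jumps to another pair $\pi$ and jumps back.

Suppose that $a$ is exposed. Choose $g\in N[a]\setminus N[b]$, and let $\pi=\{g,b\}$. Then $a\in S_\pi$ and $b\notin S_\pi$. If no element of $Z$ is supported in $S_{\pi_0}\cup S_\pi$, the excursion is possible exactly if $\delta_b=0$, and it does not change $\delta$.

Suppose that $c$ is exposed. Choose $f\in N[c]\setminus(N[a]\cup N[b])$, and let $\pi=\{f,a\}$. Then $c\in S_\pi$ and $a,b\notin S_\pi$. Moreover, $d\notin S_\pi$, since otherwise $c,f,d,a$ would form a square. Let $e_b+e_c$ be the only element of $Z$ supported in $S_{\pi_0}\cup S_\pi$. Then the first jump is possible exactly if $\delta_a=0$, and it leads to $-\delta_be_c$. Since $c\notin S_{\pi_0}$, the second jump restores $\delta$. With $e_a+e_c$ in place of $e_b+e_c$, the excursion tests $\delta_b=0$ instead.

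Up to symmetry, there are three cases. If $a$ and $b$ are exposed, we take $Z=\emptyset$. If $c$ and $d$ are exposed, we take $Z=\{e_b+e_c,\,e_a+e_d\}$. In the remaining case, $a$ and $c$ are exposed and $b$ is not, and we take $Z=\{e_b+e_c\}$. Here $g\not\sim c$. Indeed, otherwise there would be a diamond with spine $\{a,c\}$ and tips $g,b$ whose spine vertices are exposed by $d$ and $f$, contrary to our choice. Hence $e_b+e_c$ is not supported in $S_{\pi_0}\cup S_{\{g,b\}}$.

In each case, let $\Pi$ consist of $\pi_0$ and the pairs of the two excursions. Conditions (a) and (b) of \ref{programs} and the assumptions made on the excursions hold by what we have said about the sets $S_\pi$. So a program can add arbitrary vectors to $\delta\in\Z^{\{a,b\}}$ and can test each of $\delta_a$ and $\delta_b$ for zero.

Consider a register machine as in \ref{minsky}, and represent $r$ by $re_a$. To multiply by a fraction $p/q$ in lowest terms, add $\pm(pe_b-qe_a)$ any number of times, test $\delta_a=0$, add $\pm(e_a-e_b)$ any number of times, and test $\delta_b=0$. A final test $\delta_a=0$ makes the program clean. It accepts if and only if the machine does, and \ref{simulation} completes the proof.
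\end{proof}

\subsection{Cycles}

A counter that is carried around a thin cycle comes back multiplied by a rational number of our choice.

\begin{prop}\label{cyclehard}
Let $G$ be nested, and let $H$ be a connected thin subgraph with at least $k\geq1$ edges outside a spanning tree. From a register machine with $k$ multipliers one can compute a finite set $X\subseteq M(G)$ that is a code if and only if the machine does not accept.
\end{prop}

\begin{proof}
By removing leaves, we may suppose that all degrees in $H$ are at least $2$. Choose a vertex $o$ of $H$ and $k$ edges outside the spanning tree, and orient all edges. Let $m\geq1$ be a common multiple of the integers in the divisibility tests of the machine. To an edge of $H$ from $a$ to $b$ we assign the vector
$$m(qe_a+pe_b),$$
where $p/q=\lambda_i$ with $p,q\geq1$ for the $i$th chosen edge, and $p=q=1$ for all other edges. Let $Z$ be the set of these vectors and $\Pi$ the set of the pairs $\pi_a$ of \ref{thinpairs}. Condition (a) holds because $H$ is thin. By \ref{thinpairs}, condition (b) holds and jumps along edges of $H$ are permitted.

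The jump from $\pi_a$ to $\pi_b$ applies to $re_a$ exactly if $mq$ divides $r$, and it yields $-(p/q)re_b$. The opposite jump is the inverse partial map. Consider a closed walk at $o$ that follows the $i$th chosen edge once and otherwise stays in the tree. The corresponding sequence of jumps realises $re_o\mapsto\pm\lambda_ire_o$, with a fixed sign, and its domain is a computable subgroup $l_i\Z$ with $l_i\geq1$. Furthermore, a jump with prescribed sign along a tree edge at $o$, followed by the jump back, tests whether $r\in m\N$ or whether $r\in-m\N$, according to the sign.

We represent the register $r$ by $\pm re_o$ and record the sign in the state. Additions are immediate. To test $r\geq0$, choose $j\in\{0,\dots,m-1\}$, subtract $j$, test membership in $m\N$, and add $j$. The test $r\leq0$ is symmetric. To test divisibility by a divisor $m'$ of $m$, do the same with $j$ a multiple of $m'$ and with $m\Z$ in place of $m\N$. To multiply by $\lambda_i$, choose $j\in\{0,\dots,l_i-1\}$ with $\lambda_ij\in\Z$, subtract $j$, follow the $i$th closed walk, and add $\lambda_ij$. This is possible exactly if $\lambda_ir\in\Z$, because $\lambda_il_i\in\Z$. Division is the same procedure run backwards. The final tests $r\geq0$ and $r\leq0$ make the program clean, and \ref{simulation} applies.
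\end{proof}

\section{From codes to machines}\label{upper}

In this section, $G$ is nested. We express the failure of the code property as reachability in a system whose vectors are supported in members of the tree $\T$. We then analyse this system from the leaves of $\T$ to the root. At each node, a single register suffices.

\subsection{Cutting equivalent words}

We begin by showing that two equivalent words can be read in such a way that their difference remains commutative. Only the absence of squares is used here.

\begin{lem}\label{cutting}
Let $w\equiv w'$. There are factorisations $w=y_1\cdots y_k$ and $w'=y'_1\cdots y'_k$, with possibly empty factors, such that the vectors $\delta_i=[y_1\cdots y_i]-[y'_1\cdots y'_i]$ have the following properties:
\begin{enumerate}[(i)]
\item for $1\leq i\leq k$, the set $\supp\delta_{i-1}\cup\alp(y_iy'_i)$ is a clique;
\item for $0<i<k$, there is a dependent pair $\pi$ with $\delta_i\in\Z^{S_\pi}$.
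\end{enumerate}
\end{lem}

\begin{proof}
We read $w$ and $w'$ from left to right, one letter of one word at a time. Let $\delta=[u]-[u']$, where $u$ and $u'$ are the prefixes read so far. We allow a letter $c$ to be read only if $\supp\delta\cup\{c\}$ is a clique. Then $\supp\delta$ is always a clique.

We claim that the reading can be continued until both words are exhausted. Suppose that it is blocked and that, say, $w$ has a next letter $c$. Then $\delta_c=0$, and some $a\in\supp\delta$ is not adjacent to $c$. Lemma \ref{signs}, applied to $uc$ and $u'$, shows that $\delta_a>0$. Hence $w'$ has a next letter $d$. In the same way, $\delta_d=0$, and there is a letter $b$ with $\delta_b<0$ that is not adjacent to $d$. We have $a\sim b$. Applying \ref{signs} to $(uc,u')$ and to $(u,u'd)$, we get $c\sim b$ and $a\sim d$. In particular, $c\neq d$, and \ref{signs} applied to $(uc,u'd)$ gives $c\sim d$. So $a,b,c,d$ form a square. This contradiction proves the claim.

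Now cut the sequence of all letters read, greedily from the left, into maximal segments whose sets of letters are cliques. Let $y_i$ and $y'_i$ be the factors of $w$ and $w'$ read during the $i$th segment, and let $B=\alp(y_iy'_i)$. A letter of $\supp\delta_{i-1}\setminus B$ stays in the support throughout the segment and is therefore adjacent to all of $B$. This proves (i). For $i<k$, the first letter $d$ of the next segment forms a dependent pair with some $c\in B$. We have $\supp\delta_i\subseteq N[c]$ by (i), and $\supp\delta_i\subseteq N[d]$ because $d$ may be read. This proves (ii).
\end{proof}

\subsection{The system of a set of traces}\label{reduced}

We call a finite set $X\subseteq M(G)$ \emph{reduced} if $1\notin X$ and every clique contains $\alp(x)$ for at most one $x\in X$. A set that is not reduced is not a code, since it contains $1$ or two commuting elements. For the rest of this section, $X$ is reduced.

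A \emph{system} is a finite directed graph whose edges are labelled by binary relations on $\Z^A$. An edge $\sigma\to\tau$ leads from $(\sigma,\delta)$ to $(\tau,\delta')$ if $(\delta,\delta')$ belongs to its label. For $D_1,D_2\in\T$ and $c,\zeta\in\Z^A$ we set
$$R(D_1,D_2,c,\zeta)=\{(\delta,\delta')\in\Z^{D_1}\times\Z^{D_2}:\ \delta'-\delta\in c+\N\zeta\}.$$

\begin{prop}\label{system}
One can compute a system with states $s$ and $t$ that has a run from $(s,0)$ to $(t,0)$ if and only if $X$ is not a code. Its labels are of the form $R(D_1,D_2,c,\zeta)$, where $D_1\cup D_2$ is a clique and $\zeta$ is $0$ or $\pm[x]$ with $x\in X$.
\end{prop}

\begin{proof}
Represent each $x\in X$ by a word. Consider the finite automaton with a state $o$ that has, for each $x$, a cycle through $o$ spelling $x$ and a separate path spelling $x$ from a new state $i_x$ to $o$. Then $X$ is not a code if and only if, for some $x\neq x'$, there are paths from $i_x$ to $o$ and from $i_{x'}$ to $o$ with equivalent labels.

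Let $K$ be a maximal clique. As $X$ is reduced, the transitions with letters in $K$ contain at most one simple cycle, which spells some $x\in X$. For states $p,q$, the set $P_K(p,q)$ of the vectors $[y]$, where $y\in K^*$ labels a path from $p$ to $q$, is therefore a computable finite union of points and of sets $c+\N[x]$. It follows that a difference set $P_K(p,q)-P_K(p',q')$ is a computable finite union of sets $c+\N\zeta$ with $\zeta\in\{0,\pm[x]\}$.

The states of the system are the pairs of states of the automaton and one further state $s$, and $t=(o,o)$. For every $K$, every set $c+\N\zeta$ in the above union and all $D_1,D_2\in\T$ contained in $K$, we introduce an edge $(p,p')\to(q,q')$ with label $R(D_1,D_2,c,\zeta)$. For $x\neq x'$, we introduce an edge $s\to(i_x,i_{x'})$ with label $R(\emptyset,\emptyset,0,0)$.

A run from $(s,0)$ to $(t,0)$ yields two paths in the automaton, and their labels are equivalent by \ref{offset}. Conversely, given two paths with equivalent labels, cut them as in \ref{cutting}. For the $i$th step, choose a maximal clique $K$ that contains $\supp\delta_{i-1}\cup\alp(y_iy'_i)$. It also contains $\supp\delta_i$. Each of $\delta_{i-1}$ and $\delta_i$ is zero or supported in a set $K\cap S_\pi$, and such a set belongs to $\T$ by \ref{tree}. So the step is an instance of an edge of the system.
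\end{proof}

\subsection{Translations and transfers}

We single out two kinds of relations, each of which has a \emph{level} in $\T$.
\begin{itemize}
\item A \emph{translation of level $D$} is a relation $R(D,D,c,\zeta)$ with $c,\zeta\in\Z^D$.
\item A \emph{transfer of level $D$ along $x\in X$} is a relation $R(D_1,D_2,0,\pm[x])$, where $D_1$ and $D_2$ are linked children of $D$, and $\alp(x)$ is contained in $D_1\cup D_2$ but in neither $D_1$ nor $D_2$.
\end{itemize}

\begin{lem}\label{elementary}
In \ref{system}, we may suppose instead that every label is a translation or a transfer.
\end{lem}

\begin{proof}
Consider a non-empty label $R(D_1,D_2,c,\zeta)$. If $\zeta$ is not supported in $D_1\cup D_2$, then $c+n\zeta$ is supported in $D_1\cup D_2$ for exactly one $n\in\N$, and we replace $(c,\zeta)$ by $(c+n\zeta,0)$. So we may suppose that $\zeta$, and hence $c$, is supported in $D_1\cup D_2$. Write $c=c_1+c_2$ with $c_i\in\Z^{D_i}$. The label is the composite of $R(D_1,D_1,c_1,0)$, $R(D_1,D_2,0,\zeta)$ and $R(D_2,D_2,c_2,0)$.

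If $\zeta\in\Z^{D_1}$, the middle relation is the composite of the translations $R(D_1,D_1,0,\zeta)$ and $R(D_2,D_2,0,0)$. The case $\zeta\in\Z^{D_2}$ is symmetric. Otherwise $D_1$ and $D_2$ are linked, and the middle relation is a transfer by \ref{linked}(i). It remains to subdivide the edges accordingly and to delete those with empty label.
\end{proof}

\subsection{Displacement sets}\label{displacement}

We fix a system as in \ref{elementary}. For $D\in\T$, a \emph{$D$-run} is a run whose first and last vectors lie in $\Z^D$ and all of whose steps have a level containing $D$. Adding an element of $\Z^D$ to all vectors of a $D$-run gives another $D$-run. Hence there are sets $E_D(\sigma,\tau)\subseteq\Z^D$ such that, for $\delta,\delta'\in\Z^D$, a $D$-run from $(\sigma,\delta)$ to $(\tau,\delta')$ exists if and only if $\delta'-\delta\in E_D(\sigma,\tau)$. The set $X$ is a code if and only if $E_\emptyset(s,t)$ is empty.

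Fix $D\in\T$ with children $D_1,\dots,D_m$ $(m\geq0)$. The sets $T_i=D_i\setminus D$ are non-empty and pairwise disjoint. Let $F_D$ be the multigraph on $\{1,\dots,m\}$ that has one edge $ij$ for each $x\in X$ along which there is a transfer between $D_i$ and $D_j$.

\begin{lem}\label{transfergraph}
The multigraph $F_D$ is isomorphic to a thin subgraph of $G$ whose vertices are adjacent to all elements of $D$. There are non-zero vectors $t_i\in\Z^{T_i}$ such that the trace $x$ of any edge $ij$ satisfies
\begin{equation}\label{edge}
[x]\in\Z^D+pt_i+qt_j\quad\text{for some integers }p,q\neq0.
\end{equation}
\end{lem}

\begin{proof}
Choose $b_i\in T_i$, so that $D_i=\up b_i$. Then $b_i$ is adjacent to all of $D$, and $b_i\sim b_j$ for every edge $ij$. Suppose that the vertices $b_i$ belonging to the ends of two different edges lie in a clique. The upward closure of this clique is a clique that contains the letters of two elements of $X$, which is impossible. So $F_D$ has no parallel edges, and its image is thin.

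If $T_i=\{b_i\}$ or if $i$ is isolated, put $t_i=e_{b_i}$. Otherwise, by \ref{linked}(ii) and thinness, $i$ lies on exactly one edge. We let $t_i$ be the restriction to $T_i$ of $[x]$, where $x$ is the trace of this edge. Then \eqref{edge} holds.
\end{proof}

Put $L_0=\Z^D$ and $L_i=\Z^D\oplus\Z t_i$. If $(\delta,\delta')$ belongs to a transfer from $D_i$ to $D_j$, then $\delta'$ vanishes on $T_i$ and $\delta$ vanishes on $T_j$. By \eqref{edge}, it follows that $\delta\in L_i$ and $\delta'\in L_j$. A \emph{shortcut of type $i$} $(1\leq i\leq m)$ is a passage from $(\sigma,\delta)$ to $(\tau,\delta')$ with
$$\delta\in L_i\quad\text{and}\quad\delta'-\delta\in E_{D_i}(\sigma,\tau)\cap L_i.$$

\begin{lem}\label{shortcuts}
Let $\delta,\delta'\in\Z^D$. There is a $D$-run from $(\sigma,\delta)$ to $(\tau,\delta')$ if and only if these configurations are joined by a sequence of shortcuts and steps of level $D$.
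\end{lem}

\begin{proof}
Every shortcut can be expanded into a $D_i$-run, which proves one implication. For the other, let $V_i$ be the union of the groups $\Z^{D'}$ with $D_i\subseteq D'\in\T$. Since intersections in $\T$ are last common ancestors, $V_i\cap V_j=\Z^D$ for $i\neq j$.

Any step of a $D$-run whose level is not $D$ has a level containing $D_i$ for exactly one $i$. Consider a maximal sequence of consecutive steps with the same such $i$. Its first vector $\gamma$ lies in $V_i$. It is also the first vector of the run, or the result of a translation of level $D$, of a step with an index $j\neq i$, or of a transfer of level $D$. In the first three cases, $\gamma\in\Z^D$. In the last case, $\gamma\in L_j\subseteq V_j$ for some $j$, and if $j\neq i$, then again $\gamma\in\Z^D$. Thus $\gamma\in L_i$, and the same argument applies to the last vector. So the sequence is a $D_i$-run and can be replaced by a shortcut of type $i$.
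\end{proof}

\subsection{Reduction to one register}

We keep the notation of \ref{displacement}. If $F_D$ has no cycles, the lines $\Z t_i$ can be rescaled so that all transfers act as the identity.

\begin{prop}\label{forestcase}
Suppose that $F_D$ is a forest and that all sets $E_{D_i}(\sigma,\tau)$ are given as semilinear sets. Then all sets $E_D(\sigma,\tau)$ are effectively semilinear.
\end{prop}

\begin{proof}
Let $W=\Z^D\oplus\Z t_1\oplus\dots\oplus\Z t_m$. We construct homomorphisms $\varphi\colon W\to\Q$ and $\psi\colon W\to\Q^D$ that vanish on $[x]$ for every edge $x$ of $F_D$. On $\Z^D$, let $\varphi$ be zero and $\psi$ the inclusion. For one vertex $i$ of each component, put $\varphi(t_i)=1$ and $\psi(t_i)=0$. Proceeding outwards in the forest, we use \eqref{edge} to define the values on the remaining $t_j$. All $\varphi(t_j)$ are non-zero. After multiplication by a common denominator $l\geq 1$, both maps take integer values, and $\psi$ is multiplication by $l$ on $\Z^D$.

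We simulate the sequences of \ref{shortcuts} by a register machine without multipliers and with weights in $\Z^D$. A configuration $(\rho,\delta)$ with $\delta\in L_i$ $(0\leq i\leq m)$ is represented by the state $(\rho,i)$ and the register value $\varphi(\delta)$. The weights record the changes of $\psi(\delta)$.
\begin{itemize}
\item For $\delta\in L_i$, we have $\varphi(\delta)=0$ exactly if $\delta\in\Z^D$. Since $L_i\cap L_j=\Z^D$ for $i\neq j$, we let the machine change $i$ arbitrarily after testing that the register is zero.
\item A translation of level $D$ (for $i=0$) or a shortcut of type $i$ adds to $\delta\in L_i$ an element of a semilinear subset of $L_i$. This is done by finitely many edges and loops, each of which adds a fixed vector $v\in L_i$. In the machine, they add $\varphi(v)$ to the register and have weight $\psi(v)$.
\item Consider a transfer $R(D_i,D_j,0,\zeta)$, where $\zeta$ restricts to $pt_i$ on $T_i$. It applies to $\delta\in L_i$ exactly if $\varphi(\delta)\in-p\varphi(t_i)\N$, which is a sign test and a divisibility test. It replaces $i$ by $j$ and changes neither $\varphi(\delta)$ nor $\psi(\delta)$.
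\end{itemize}
With the initial state $(\sigma,0)$ and the final state $(\tau,0)$, the set of total weights of the accepting runs is $l\cdot E_D(\sigma,\tau)$. The proposition now follows from \ref{parikh}.
\end{proof}

\begin{prop}\label{rootcase}
Let $D=\emptyset$. Suppose that every component of $F_\emptyset$ contains at most one cycle and that all sets $E_{D_i}(\sigma,\tau)$ are given as semilinear sets. Then the emptiness of $E_\emptyset(s,t)$ can be decided with an oracle for the one-multiplier problem.
\end{prop}

\begin{proof}
Cut a sequence as in \ref{shortcuts} wherever the vector is zero. Since $L_i\cap L_j=0$ for $i\neq j$, each piece is a translation of level $\emptyset$ or uses the indices of only one component of $F_\emptyset$. It therefore suffices to decide, for each component and all states $\sigma,\tau$, whether $(\sigma,0)$ is joined to $(\tau,0)$ by shortcuts and transfers of that component. What remains is reachability in a finite graph.

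Define $\varphi$ and the machine as in the proof of \ref{forestcase}, using a spanning tree of the component. At most one edge lies outside this tree. Let its trace satisfy $[x]=pt_i+qt_j$. A transfer from $D_i$ to $D_j$ along $x$ has the same tests as before. It takes a vector $-npt_i$ $(n\in\Z)$ to $nqt_j$, and so it multiplies the register by the constant
$$\mu=-\frac{q\varphi(t_j)}{p\varphi(t_i)}\neq0.$$
A transfer in the other direction multiplies it by $\mu^{-1}$. We thus obtain a register machine with the single multiplier $|\mu|$.
\end{proof}

\section{The classification}

We now combine the two translations. By \ref{weak}, the results of this section apply equally to the faithfulness of weak morphisms from one-state automata to stable and deterministic HDAs with independence graph $G$.

\subsection{The main theorem}

We call a graph \emph{wild} if it has a square, a doubly exposed diamond, or a connected thin subgraph with more edges than vertices.

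\begin{theor}\label{main}
Let $G$ be a finite graph.
\begin{enumerate}[(i)]
\item If $G$ is wild, then the code problem for $G$ is undecidable.
\item If $G$ is chordal and not wild, then the code problem for $G$ is decidable.
\item If $G$ is neither chordal nor wild, then the one-multiplier problem reduces to the complement of the code problem for $G$. If, moreover, $G$ has no wheel, then the two problems are Turing equivalent.
\end{enumerate}
\end{theor}

\begin{proof}
(i) The case of a square is the theorem of Chrobak and Rytter (see \ref{codes}). If $G$ has no square but a doubly exposed diamond, we apply \ref{diamondhard}. Otherwise $G$ is nested and has a connected thin subgraph with at least two edges outside a spanning tree, and we apply \ref{cyclehard} and \ref{minsky}.

(ii) The graph $G$ is nested. Given $X$, we first check that it is reduced; if it is not, it is not a code. We then construct the system of \ref{elementary}. By \ref{transfergraph} and \ref{thinforest}, every $F_D$ is a forest. Using \ref{forestcase}, we compute the sets $E_D(\sigma,\tau)$ from the leaves of $\T$ to the root, and we check whether $E_\emptyset(s,t)$ is empty.

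(iii) Again $G$ is nested. A hole is a connected thin subgraph, and so the first assertion is the case $k=1$ of \ref{cyclehard}. Suppose that $G$ has no wheel, and let $X$ be reduced. For $D\neq\emptyset$, the vertices adjacent to all elements of $D$ induce a chordal graph, so that $F_D$ is a forest by \ref{transfergraph} and \ref{thinforest}. As in (ii), we can compute $E_D(\sigma,\tau)$ for all $D\neq\emptyset$. Since $G$ is not wild, every component of $F_\emptyset$ contains at most one cycle, and \ref{rootcase} completes the proof.
\end{proof}

\subsection{Chordal and triangle-free graphs}

For two classes of graphs, the criterion takes a particularly simple form.

\begin{cor}\label{chordal}
The code problem for a chordal graph is decidable if and only if the graph has no doubly exposed diamond.
\end{cor}

\begin{proof}
A chordal graph has no square, and its thin subgraphs are forests by \ref{thinforest}. So it is wild exactly if it has a doubly exposed diamond.
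\end{proof}

\begin{cor}
Let $G$ be triangle-free. The code problem for $G$ is decidable if $G$ is a forest. It is undecidable if $G$ has a square or a component with more than one cycle. In all other cases, and in particular for every cycle of length at least $5$, it is Turing equivalent to the one-multiplier problem.
\end{cor}

\begin{proof}
The graph has no diamonds and no wheels, all of its subgraphs are thin, and it is chordal exactly if it is a forest.
\end{proof}

\begin{rem}
Theorem \ref{main} leaves decidability open precisely for the graphs that are neither chordal nor wild, the smallest of which is the pentagon. If the one-multiplier problem is undecidable, then the graphs of \ref{chordal} are the only ones with a decidable code problem. If it is decidable, then a graph without wheels has a decidable code problem if and only if it is not wild. For graphs that contain a wheel and are not wild, we have proved the lower bound only.
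\end{rem}

\end{document}
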